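\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\bS}{\mathbb{S}}
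\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\uSp}{\underline{\mathrm{Sp}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Gpd}{\mathrm{Gpd}_{\mathrm{fin}}}
\newcommand{\Cat}{\widehat{\mathrm{Cat}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\solv}{\mathrm{solv}}
\newcommand{\Sus}{\Sigma^{\infty}_{+}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Mack}{Mack}
\DeclareMathOperator{\Orbit}{Orbit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator*{\colim}{colim}

\title{Norms on parametrized spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the locally finite atomic orbital $\infty$-categories $\T$ for which $\T$-spectra admit distributive norms. They are those in which every action of a group of prime order on an orbit has a quotient that is stable under base change. In particular, norms need not exist, and $\T$-spectra need not arise by inverting the norms of the circle. This answers two questions of Hilman, Juran and Stewart.
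\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to decide when parametrized spectra admit multiplicative norms. We start from the case of a finite group $G$. Genuine $G$-spectra are spectral Mackey functors on finite $G$-sets, and the Hill--Hopkins--Ravenel norms \cite{HHR} organize them into a $G$-symmetric monoidal $\infty$-category. The two structures are linked by a distributive law. Its simplest instance says that the norm of the suspension spectrum of a finite $H$-set is the suspension spectrum of the coinduced $G$-set.

All of these notions survive when the orbit category $\OO_G$ is replaced by an \emph{atomic orbital} $\infty$-category $\T$. This is a small $\infty$-category whose finite coproduct completion $\F$ has pullbacks, and in which every map that admits a retraction is an equivalence. We call the objects of $\T$ \emph{orbits}. Nardin \cite{Nar16} constructed the $\T$-$\infty$-category $\uSp^{\T}$ of $\T$-spectra, whose fiber $\Sp_V$ over an orbit $V$ consists of the spectral Mackey functors on $\F_{/V}$. Nardin and Shah \cite{NS} developed distributive $\T$-symmetric monoidal structures in the same generality.

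\begin{definition}\label{def:norms}
We say that $\T$-spectra \emph{have norms} if the fiberwise smash product on $\uSp^{\T}$ extends to a distributive $\T$-symmetric monoidal structure.
\end{definition}

Nardin's thesis \cite[\S 3]{Nar17} asserts that this is always so. Hilman, Juran and Stewart \cite[\S 1]{HJS} report that they could not verify the proof. They construct instead a normed $\T$-$\infty$-category $\uSp^{-1}$ by inverting the norms of $S^1$ in pointed $\T$-spaces. They leave open whether $\uSp^{\T}$ agrees with $\uSp^{-1}$ and whether it has norms at all, and they expect that in general it does not. We confirm their expectation and find the exact condition for norms to exist.

The slices $\F_{/B}$ are ordinary categories \cite[Prop.~2.5.1]{NS}, so the condition is an elementary one.

\begin{definition}\label{def:torsor}
Let a finite group $G$ act on an object $E$ of $\F_{/B}$. We call $E\to B$ a \emph{$G$-torsor} if:
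\begin{enumerate}
\item[(i)] The shear map $G\times E\to E\times_B E$ is an isomorphism.
\item[(ii)] For all maps $A\to B'\to B$ in $\F$, the map $\Hom_{B'}(B',A)\to \Hom_{B'}(E\times_B B',A)^G$ is a bijection.
\end{enumerate}
We say that $\T$ \emph{has cyclic quotients} if, for every map of orbits $W\to V$ and every subgroup $C\le \Aut_V(W)$ of prime order, there is a factorization $W\to \overline{W}\to V$ in $\T$ such that $W\to\overline{W}$ is a $C$-torsor. We say that $\T$ is \emph{locally finite} if each $\T_{/V}$ has finitely many isomorphism classes of objects.
\end{definition}

\begin{theorem}\label{thm:main}
For a locally finite atomic orbital $\infty$-category $\T$, the following are equivalent:
\begin{enumerate}
\item $\T$-spectra have norms.
\item For every map of orbits $f\colon U\to V$ and every $A\in\F_{/U}$, the suspension spectrum of the dependent product $f_*A$ is compact in $\Sp_V$.
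\item $\T$ has cyclic quotients.
\end{enumerate}
When they hold, there is for each orbit $V$ a symmetric monoidal equivalence
\[ \Sp_V\simeq \prod_{P}\Sp^{\Aut_V(P)}_{\solv}. \]
Here $P$ ranges over the isomorphism classes of simply connected orbits over $V$ (Definition~\ref{def:covers}), and $\Sp^{\Gamma}_{\solv}$ is the direct factor of genuine $\Gamma$-spectra generated by the orbits with solvable isotropy.
\end{theorem}

\begin{example}\label{ex:C4}
Two orbits suffice for a counterexample. Let $G=C_4$, let $\T\subset\OO_G$ be the full subcategory on $G/e$ and $G/G$, and let $f\colon G/e\to G/G$. The $\T$-space $f_*(G/e\sqcup G/e)$ has $2$ points at $G/G$. It has $16$ points at $G/e$, of which $4$ are fixed by $C_2$. Norms would make its suspension spectrum dualizable, and Smith theory would then force the numbers $2$ and $4$ to agree.
\end{example}

\begin{remark}
For $\T$ that is not locally finite we obtain only necessary conditions (Theorem~\ref{thm:obstruction}). In that generality, cyclic quotients are not sufficient (Example~\ref{ex:orders}).
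\end{remark}

\subsection{Summary of results}

After some recollections, we use distributivity to compute the norm of a suspension spectrum (Proposition~\ref{prop:compact}). We combine this with Smith theory to obstruct norms over an arbitrary base (Theorem~\ref{thm:obstruction}).

For the converse, we attach to each orbit a finite groupoid that classifies its solvable covers (Construction~\ref{con:Pi}). Genuine spectra over these groupoids have norms along all maps, but restrictions only along covers. We supply the missing restrictions by coinduction (Construction~\ref{con:E}), identify the result with $\uSp^{\T}$ (Theorem~\ref{thm:identify}), and prove that it is distributive (Theorem~\ref{thm:distributive}).

Finally, we show that the parametrized spectra that model $n$-excisive functors have norms only for $n\le 2$ (Corollary~\ref{cor:excisive}). We also determine the collections of subgroups of a finite group over which the norms of $S^1$ are invertible (Theorem~\ref{thm:spheres}). This gives the negative answer to the question about $\uSp^{-1}$.

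\subsection{Related work}

Our framework comes from \cite{NS}. There, a system of norms is a single product-preserving functor on spans, new such systems are built from a right adjoint to restriction (operadic coinduction), and distributivity governs how norms act on colimits. We use the last idea for the obstruction and the first for the construction, which resembles the second. The paper \cite{NS} does not itself treat $\T$-spectra for general $\T$. A related construction of normed $\infty$-categories by partially lax limits appears in the work of Lenz, Linskens and P\"utzst\"uck \cite{LLP}.

Coherent norms for finite and profinite groups are due to Bachmann and Hoyois \cite[\S 9]{BH}, and their construction is an input to ours. Cnossen, Haugseng, Lenz and Linskens \cite{CHLL} construct norms on Mackey functors using dependent products in $\F$. These need not exist under the hypotheses of Theorem~\ref{thm:main} (Example~\ref{ex:S5}). The paper \cite{HJS} treats finite-index norms for compact Lie groups, and Hilman and Linskens \cite{HL} relate the invertibility of spheres to parametrized semiadditivity. We use no results from these three papers, and we know of no earlier example in which $\T$-spectra fail to have norms.

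For $\T=\OO_G$, the product decomposition in Theorem~\ref{thm:main} is the classical splitting indexed by perfect subgroups, which goes back to Dress \cite{Dress} and Araki \cite{Araki}. Geometric fixed points for Mackey functors over more general bases were studied by Glasman \cite{Gla15}.

\section{Parametrized spectra}

\subsection{Orbits}

Let $\T$ be any atomic orbital $\infty$-category. We write $\Orbit(U)$ for the set of orbits of $U\in\F$. For objects over a fixed base $V$, we write $U_W=U\times_V W$ and $A(W)=\Hom_V(W,A)$. A \emph{fold map} is a map of the form $S\times U\to U$, where $S$ is a finite and possibly empty set.

\begin{lemma}\label{lem:orbits}
Let $W\to V$ be a map of orbits and let $A\in\F_{/V}$.
\begin{enumerate}
\item The graphs of the maps $W\to A$ are pairwise distinct orbits of $A_W$. In particular, $A(W)$ is finite.
\item Every map of orbits over $V$ is an epimorphism in $\F_{/V}$, and every endomorphism of $W$ over $V$ is invertible.
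\end{enumerate}
\end{lemma}
\begin{proof}
A section of $A_W\to W$ lands in one orbit. By atomicity it is an isomorphism onto that orbit, with inverse the projection. This proves (1). Distinct maps $W\to A$ therefore have disjoint graphs, and so remain distinct after precomposition with any map from an orbit. It follows that the endomorphisms of $W$ form a finite monoid with cancellation on one side, which is a group.
\end{proof}

Thus the existence of a map defines a partial order on the isomorphism classes of orbits over $V$.

\subsection{Mackey functors}\label{sub:mackey}

Let $\cF$ be either $\F_{/U}$ or the category $\Fin_{\cG}$ of presheaves of finite sets on a finite groupoid $\cG$. Put $\Mack(\cF)=\Fun^{\times}(\Span(\cF)^{\op},\Sp)$, with the Day convolution product. We use the following standard facts; see \cite{Bar,BGS}.
\begin{enumerate}
\item[(M1)] The representable objects $\Sus A$, for $A\in\cF$, are self-dual compact generators, and the unit is $\bS=\Sus *$. In particular, dualizable objects are compact.
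\item[(M2)] $\Mack(-)$ is functorial in functors that preserve finite limits and finite coproducts. The induced functors are symmetric monoidal, preserve colimits, and commute with $\Sus$. Hence they preserve compact objects.
\item[(M3)] The spectrum $\map(\bS,\Sus A)$ is the group completion of $(\cF_{/A})^{\simeq}$. By the Barratt--Priddy--Quillen theorem, it is $\Sus$ of the groupoid of connected objects over $A$.
\end{enumerate}

For a finite group $G$, the $\infty$-category $\Mack(\Fin_G)$ is the $\infty$-category $\Sp^G$ of genuine $G$-spectra. The $\T$-$\infty$-category $\uSp^{\T}$ is given by $U\mapsto\Sp_U=\Mack(\F_{/U})$, and it is $\T$-cocomplete \cite{Nar16}. Restriction $g^*$ along a map $g$ in $\F$ has a left adjoint $g_!$, given on representables by composition with $g$. We extend $\Sus$ by colimits to $\T_{/U}$-spaces, that is, to presheaves on $\T_{/U}$. Then $\Sus X$ is the $\T_{/U}$-colimit of the constant diagram on $X$ with value $\bS$.

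\subsection{Distributive norms}

By \cite[Thm.~2.3.9]{NS}, a $\T$-symmetric monoidal $\infty$-category is a product-preserving functor $\cC\colon\Span(\F)\to\Cat$. Since $\Span(\F)$ is semiadditive, such a functor lifts uniquely to $\CAlg(\Cat)$. Thus the norm $f_\otimes\colon\cC_U\to\cC_V$ along a map $f\colon U\to V$ is symmetric monoidal.

Let $V$ be an orbit and $\cK$ a $\T_{/U}$-$\infty$-category. Its dependent product $f_*\cK$ is the $\T_{/V}$-$\infty$-category with fibers
\[ (f_*\cK)_W\simeq\prod_{O\in\Orbit(U_W)}\cK_O. \]
In particular, for $A\in\F_{/U}$ we obtain the presheaf of finite sets $(f_*A)(W)=\Hom_U(U_W,A)$.

A $\T_{/U}$-diagram $\overline{p}\colon\cK^{\underline{\rhd}}\to\cC$ determines a $\T_{/V}$-diagram $f_\otimes\overline{p}\colon(f_*\cK)^{\underline{\rhd}}\to\cC$, whose fiber over $W$ is obtained by applying the norm along $U_W\to W$. We call $\cC$ \emph{distributive} if it is $\T$-cocomplete and $f_\otimes\overline{p}$ is a parametrized colimit diagram whenever $\overline{p}$ is one, for all $f$ \cite[Defs.~3.2.3 and 3.2.4]{NS}.

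\begin{proposition}\label{prop:compact}
If $\T$-spectra have norms, then $\Sus f_*A$ is compact for every map of orbits $f\colon U\to V$ and every $A\in\F_{/U}$.
\end{proposition}
\begin{proof}
Apply distributivity to the constant diagram on $A$ with value $\bS$. Since $f_\otimes\bS\simeq\bS$, we obtain $f_\otimes\Sus A\simeq\Sus f_*A$. The left side is the image of a dualizable object under a symmetric monoidal functor. It is therefore dualizable, and hence compact.
\end{proof}

\section{Obstructions to norms}

In this section, $\T$ is still an arbitrary atomic orbital $\infty$-category.

\subsection{Smith theory for \texorpdfstring{$\T$}{T}-spaces}

\begin{notation}\label{not:I}
Fix a map of orbits $W\to V$ and a subgroup $C\le\Aut_V(W)$ of prime order $p$. Let $I$ be the category of $C$-invariant maps $W\to W'$ in $\T_{/V}$. By Lemma~\ref{lem:orbits}(2), it is equivalent to a poset. It has $V$ as its greatest element. It also has binary meets, the meet of $W'$ and $W''$ being the orbit of $W'\times_V W''$ in which $W$ lands. For a $\T_{/V}$-space $X$, put
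\[ X(W/C)=\colim_{W'\in I^{\op}}X(W'). \]
This is a filtered colimit. It comes with a $C$-equivariant map to $X(W)$, where $C$ acts trivially on the source.
\end{notation}

\begin{proposition}\label{prop:smith}
Let $X$ be a pointed $\T_{/V}$-space such that $\Sigma^\infty X$ is compact. Then $X(W/C)\to X(W)$ induces an isomorphism on the Tate cohomology of $C$ with coefficients in reduced mod $p$ chains.

In particular, if $X$ is a presheaf of sets and $\Sus X$ is compact, then $X(W/C)\to X(W)^C$ is a bijection.
\end{proposition}
\begin{proof}
Let $\theta X$ be the presheaf on $\OO_C$ given by the map $X(W/C)\to X(W)$. The functor $\theta$ preserves colimits. For an orbit $A$, the map $A(W/C)\to A(W)^C$ is injective by Lemma~\ref{lem:orbits}(2), and it is surjective by the definition of $I$. Thus $\theta$ extends the functor $\F_{/V}\to\Fin_C$ given by $A\mapsto A(W)$.

By (M2), this last functor induces $\Theta\colon\Sp_V\to\Sp^C$, and $\Theta\Sigma^\infty\simeq\Sigma^\infty\theta$. So $Y=\theta X$ is a pointed $C$-space whose suspension spectrum is compact. Then $\Sigma^\infty Y^C\simeq\Phi^C\Sigma^\infty Y$ is a finite spectrum. Give $Y^C$ the trivial action, and let $Z$ be the cofiber of $Y^C\to Y$.

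The $C$-spectrum $\Sigma^\infty Z$ is compact and is built from free cells. It therefore lies in the thick subcategory generated by $\Sus C$, on which Tate cohomology vanishes. This proves the first claim. For the second, note that for a $C$-set $S$, the Tate cohomology of the permutation module $(\mathbb{Z}/p)[S]$ is $(\mathbb{Z}/p)[S^C]$ in each degree.
\end{proof}

\subsection{Necessary conditions}

\begin{theorem}\label{thm:obstruction}
Suppose that $\Sus f_*A$ is compact for every map of orbits $f\colon U\to V$ and every $A\in\F_{/U}$. This holds, for instance, if $\T$-spectra have norms.
\begin{enumerate}
\item For all $W\to V$ and $C$ as in Notation~\ref{not:I}, there is a $C$-invariant map $W\to W'$ in $\T_{/V}$ such that $C\times W\cong W\times_{W'}W$.
\item If fiber products of orbits are always nonempty, then for every map of orbits $U\to V$ the numbers $|U(W)|$ are bounded as $W$ ranges over $\T_{/V}$.
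\item If $\T$ is locally finite, then it has cyclic quotients.
\end{enumerate}
\end{theorem}
\begin{proof}
(1): Let $f\colon W\to V$ be the given map and let $X=f_*(W\sqcup W)$. Then $X(O)$ is the set of summands of $W\times_V O$. The union $R\cong C\times W$ of the graphs of the elements of $C$ is an element of $X(W)^C$. By Proposition~\ref{prop:smith}, it is the preimage of a summand $R'\subset W\times_V W'$ for some invariant map $q\colon W\to W'$.

Let $x,y\colon O\to W$ be maps from an orbit with $qx=qy$. Since $(x,x)$ lies in $R$, the point $(x,qy)=(x,qx)$ lies in $R'$. Hence $(x,y)$ lies in $R$. Thus $W\times_{W'}W\subset R$, and the reverse inclusion holds because $q$ is invariant.

(2): Let $f\colon U\to V$ and $X=f_*(U\sqcup U)$. For a summand $S\in X(W)$ of $U_W$, define
\[ \delta(S)=\sup_{O\to W}|\Hom_W(O,S)|\in\mathbb{N}\cup\{\infty\}, \]
where $O$ ranges over orbits. We claim that $\delta$ is unchanged by restriction along a map of orbits $W'\to W$. It clearly cannot increase. Given $O\to W$, choose an orbit $O'$ of $O\times_W W'$. Then $\Hom_W(O,S)\to\Hom_W(O',S)$ is injective by Lemma~\ref{lem:orbits}(2), so $\delta$ cannot decrease either.

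It follows that $X$ is the coproduct of the subpresheaves $X_k=\delta^{-1}(k)$. If $|U(W)|\ge k$, then the union of $k$ graphs is an element of $X_k(W)$. In that case $\Sus X_k\ne0$, as one sees by applying the functor $\Sp_V\to\Sp$ induced by $A\mapsto A(W)$. A compact object is not an infinite sum of nonzero objects, so the numbers $|U(W)|$ are bounded.

(3): The poset $I$ is now finite, so it has a least element $W\to\overline{W}$. We work over the base $\overline{W}$. By minimality, the poset of invariant maps over this base has a single element, namely $\overline{W}$.

Let $f\colon B'\to\overline{W}$ be a map of orbits and let $A\in\F_{/B'}$. Proposition~\ref{prop:smith}, applied to $f_*A$, says that
\[ \Hom_{B'}(B',A)\to\Hom_{B'}(W\times_{\overline{W}}B',A)^C \]
is a bijection. Taking products over orbits gives condition (ii) of Definition~\ref{def:torsor} for every $B'$. Now take $B'=W$ and $A=W\sqcup W$. We find that the only nonempty $C$-invariant summand of $W\times_{\overline{W}}W$ is the whole. Since $C\times W$ is such a summand, condition (i) holds.
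\end{proof}

\section{Solvable Galois theory}

In this section and the next, $\T$ is locally finite and has cyclic quotients.

\subsection{Torsors}

Condition (i) of Definition~\ref{def:torsor} says that, for each orbit $O\to B$, the set $\Hom_B(O,E)$ is either empty or a free transitive $G$-set.

\begin{lemma}\label{lem:torsors}
Let $E\to B$ be a $G$-torsor.
\begin{enumerate}
\item Every base change of $E\to B$ is a $G$-torsor. For any $B\to V$ and $A\in\F_{/V}$, we have $\Hom_V(B,A)\cong\Hom_V(E,A)^G$.
\item If $E\to B$ has a section, then $E\cong G\times B$. If $G$ is trivial, then $E\cong B$.
\item If $B$ is an orbit, then $\Orbit(E)$ is a nonempty transitive $G$-set, and each orbit of $E$ is a torsor over $B$ for its stabilizer.
\item Suppose that $G$ is normal in $\widetilde{G}$, that $B\to B''$ is a $\widetilde{G}/G$-torsor, and that the action of $G$ on $E$ extends to an action of $\widetilde{G}$ covering the action on $B$. Then $E\to B''$ is a $\widetilde{G}$-torsor.
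\end{enumerate}
\end{lemma}
\begin{proof}
(1): Both conditions are stable under base change. For the second claim, apply (ii) to $A\times_V B\to B$.

(2): For the first claim, pull back the isomorphism (i) along the section. The second follows from (ii) and the Yoneda lemma.

(3): Condition (ii) with $A=\emptyset$ shows that $E$ is nonempty. With $A=B\sqcup B$, it shows that $E$ has no invariant summands other than $\emptyset$ and $E$. Hence $E\cong G\times_{G'}O$, where $O$ is any orbit of $E$ and $G'$ is its stabilizer. Conditions (i)--(ii) for $(E,G)$ then become the same conditions for $(O,G')$.

(4): Condition (ii) follows from (1) by taking invariants in two stages. For (i), consider two lifts to $E$ of a map from an orbit to $B''$. Their images in $B$ differ by a unique element of $\widetilde{G}/G$. After correcting by a lift of that element, the two lifts differ by a unique element of $G$.
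\end{proof}

In particular, (1) and (4) show that a fiber product of torsors is a torsor for the product group.

\begin{lemma}\label{lem:solvable}
Let $W\to V$ be a map of orbits and let $H\le\Aut_V(W)$ be solvable. Then there is an $H$-torsor $W\to W/H$ in $\T_{/V}$.
\end{lemma}
\begin{proof}
We induct on $|H|$, the trivial case being clear. Choose a normal subgroup $N\le H$ of prime index. By Lemma~\ref{lem:torsors}(1), the group $H/N$ acts on $W/N$. If $h\in H$ acts trivially on $W/N$, then its graph lies in $W\times_{W/N}W\cong N\times W$, so $h\in N$. The action of $H/N$ is therefore faithful, and it has a torsor quotient by hypothesis. Now apply Lemma~\ref{lem:torsors}(4).
\end{proof}

\subsection{Universal covers}

\begin{definition}\label{def:covers}
An orbit $P$ is \emph{simply connected} if every torsor over $P$ with solvable group has a section. A map $W'\to W$ in $\F$ is a \emph{cover} if its base change to every simply connected orbit $P\to W$ is a fold map. A \emph{universal cover} of an orbit $W$ is a cover $P\to W$ whose source is a simply connected orbit.
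\end{definition}

Covers are closed under composition and base change. They include the summand inclusions and, by Lemma~\ref{lem:torsors}(2), all torsors with solvable group.

\begin{proposition}\label{prop:universal}
Every orbit $W$ has a universal cover $P\to W$, unique up to isomorphism. It is a torsor for a solvable group $G=\Aut_W(P)$. For every simply connected orbit $P'\to W$, the $G$-set $\Hom_W(P',P)$ is free and transitive.
\end{proposition}
\begin{proof}
Consider the $G$-torsors $P\to W$ for which $G$ is solvable and $P$ is an orbit. The group $G$ acts faithfully on $P$, so its order is bounded by local finiteness. Choose such a torsor with $|G|$ maximal. We show that $P$ is simply connected.

Let $E\to P$ be a $K$-torsor with $K$ solvable, and let $E'$ be the fiber product over $P$ of the pullbacks $g^*E$ for $g\in G$. A point of $E'$ consists of a point $x$ of $P$ together with points $y_g$ of $E$ lying over $gx$. Then $E'\to P$ is a $K^G$-torsor. An element $h\in G$ acts on $E'$ by $(x,(y_g))\mapsto(hx,(y_{gh}))$. By Lemma~\ref{lem:torsors}(4), this makes $E'\to W$ a torsor for the solvable group $K^G\rtimes G$.

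Let $O$ be an orbit of $E'$ and let $G'$ be its stabilizer. By Lemma~\ref{lem:torsors}(3), the map $O\to W$ is a $G'$-torsor and $O\to P$ is a $(G'\cap K^G)$-torsor. Moreover, $K^G$ is transitive on $\Orbit(E')$, so $G'\to G$ is surjective. Maximality of $|G|$ now gives $G'\cap K^G=1$. Thus $O\cong P$, and this provides a section of $E$.

For any simply connected $P'\to W$ we have $P\times_W P'\cong G\times P'$. This proves the last assertion, and taking $P'=P$ gives $G=\Aut_W(P)$. If $P'\to W$ is moreover a cover, then $P\times_W P'\to P$ is a nonempty fold map, so there is a map $P\to P'$ over $W$. There are then maps in both directions, and $P'\cong P$ by Lemma~\ref{lem:orbits}(2).
\end{proof}

\begin{notation}
For $U\in\F$, let $\cJ_U$ be the category whose objects are all the orbits over $U$ and whose morphisms are the covers between them. For a finite group $\Gamma$, let $\OO_\Gamma^{\solv}\subset\OO_\Gamma$ be the full subcategory on the orbits with solvable isotropy.

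Let $V$ be an orbit and $P\to V$ a simply connected orbit. Put $\Gamma_P=\Aut_V(P)$, and let $\cJ_P\subset\T_{/V}$ be the full subcategory on the orbits isomorphic to $P/H$ for some solvable $H\le\Gamma_P$.
\end{notation}

\begin{proposition}\label{prop:blocks}
The category $\cJ_V$ is the disjoint union of the categories $\cJ_P$, where $P$ ranges over the isomorphism classes of simply connected orbits over $V$. The functor $W\mapsto W(P)$ is an equivalence $\cJ_P\simeq\OO^{\solv}_{\Gamma_P}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:universal}, $\cJ_P$ consists of the orbits whose universal cover is isomorphic to $P$ over $V$. If $W'\to W$ is a cover of orbits, then a universal cover of $W'$ is also one of $W$. So there are no covers between objects of different $\cJ_P$.

Every map $P\to P/K$ lifts to an endomorphism of $P$, uniquely up to $K$, and this endomorphism is invertible. Hence $(P/K)(P)$ is the transitive $\Gamma_P$-set with stabilizer $K$. Together with the formula
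\begin{equation}\label{eq:fixed}
A(P/H)\cong A(P)^H \qquad (A\in\F_{/V})
\end{equation}
of Lemma~\ref{lem:torsors}(1), this gives the asserted equivalence.

It remains to see that every map in $\cJ_P$ is a cover. Up to isomorphism, it is the projection $P/H\to P/K$ for some $H\le K$. Every simply connected orbit over $P/K$ lifts to $P$, so it suffices to examine the base change to $P$. By Lemma~\ref{lem:torsors}(1), this is the quotient of $P\times_{P/K}P\cong K\times P$ by $H$. It is therefore the fold map $(H\backslash K)\times P\to P$.
\end{proof}

\subsection{The fundamental groupoid}

\begin{construction}\label{con:Pi}
Let $\T^{\mathrm{sc}}\subset\T$ be the full subcategory on the simply connected orbits. For $W\in\F$, let $\Pi(W)$ be the classifying space of $\T^{\mathrm{sc}}_{/W}$. This is functorial in all maps of $\F$, and it preserves finite coproducts.

Let $\Pi^0(W)\subset\T^{\mathrm{sc}}_{/W}$ be the full subcategory on the covers $P\to W$. This is functorial on the wide subcategory $\F^{\cov}\subset\F$ whose morphisms are the covers.
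\end{construction}

\begin{proposition}\label{prop:Pi}
The category $\Pi^0(W)$ is a finite groupoid, and $\Pi^0(W)\to\Pi(W)$ is an equivalence. The functor $\Pi$ preserves every pullback square in which one leg is a cover.
\end{proposition}
\begin{proof}
For the first assertion we may assume that $W$ is an orbit. By Proposition~\ref{prop:universal}, $\Pi^0(W)\simeq BG$, where $G$ is the group of the universal cover $P$. By the same proposition, every map $P'\to P$ in $\T^{\mathrm{sc}}_{/W}$ induces a bijection $\Hom_W(P,P)\to\Hom_W(P',P)$. So the inclusion of $\Pi^0(W)$ has a left adjoint, and it induces an equivalence of classifying spaces.

Now let $W'\to W$ be a cover. The right fibration $\T^{\mathrm{sc}}_{/W'}\to\T^{\mathrm{sc}}_{/W}$ is classified by the presheaf $P\mapsto\Hom_W(P,W')$. This presheaf inverts all morphisms, because $W'\times_W P\to P$ is a fold map. Thus $\Pi(W')\to\Pi(W)$ is a covering space whose fiber over $P$ is $\Hom_W(P,W')$. This description is compatible with base change along any map to $W$.
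\end{proof}

\section{Construction of the norms}

\subsection{Coinduction from covers}

Let $\Gpd$ be the $(2,1)$-category of finite groupoids. We will use the following result, which is also recalled in \cite[Ex.~2.4.2]{NS}.

\begin{theorem}[{Bachmann--Hoyois \cite[\S 9.2]{BH}}]\label{thm:BH}
There is a product-preserving functor
\[ \SH\colon\Span(\Gpd)\to\CAlg(\Cat) \]
whose restriction to backward maps is $\cG\mapsto\Mack(\Fin_{\cG})$.\footnote{In \cite{BH}, $\SH(\cG)$ is defined by inverting objects in pointed $\cG$-spaces and is then identified with Mackey functors. A symmetric monoidal identification under pointed $\cG$-spaces is essentially unique, so it is natural in $\cG$.} It carries the forward map $BG\to *$ to the geometric fixed point functor $\Phi^G\colon\Sp^G\to\Sp$.
\end{theorem}

It is important that the forward maps are not required to be faithful, since $\Pi(f)$ need not be faithful for a general map $f$ in $\F$.

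\begin{construction}\label{con:E}
Let $\iota\colon\Span^{\cov}(\F)\subset\Span(\F)$ be the wide subcategory on the spans whose backward leg is a cover. By Proposition~\ref{prop:Pi}, $\Pi$ induces a functor $\Span^{\cov}(\F)\to\Span(\Gpd)$. Let $\cA$ be its composite with $\SH$, so that $\cA(W)=\SH(\Pi W)$. Define
\[ \cE=\iota_*\cA\colon\Span(\F)\to\CAlg(\Cat) \]
to be the right Kan extension of $\cA$ along $\iota$. We write $\epsilon\colon\iota^*\cE\to\cA$ for the counit.
\end{construction}

\begin{lemma}\label{lem:E}
The restriction of $\cE$ to $\F^{\op}$ is the right Kan extension of the restriction of $\cA$ to $(\F^{\cov})^{\op}$. Moreover,
\[ \cE(U)\simeq\lim_{W\in\cJ_U^{\op}}\SH(\Pi W), \]
and $\cE$ is a $\T$-symmetric monoidal $\infty$-category.
\end{lemma}
\begin{proof}
We adapt an argument from the proof of \cite[Thm.~2.3.9]{NS}. The value $\cE(U)$ is a limit over the $\infty$-category of all spans $U\leftarrow W'\to Y$, whose morphisms are given by postcomposition with morphisms of $\Span^{\cov}(\F)$.

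The space of morphisms from $(U\leftarrow W=W)$ to $(U\leftarrow W'\to Y)$ is the space of covers $W'\to W$ over $U$. This does not depend on the forward leg $W'\to Y$. Hence the inclusion of the full subcategory on the spans $(U\leftarrow W=W)$ has a right adjoint, and the limit may be computed over that subcategory. The subcategory is opposite to the category of all objects over $U$ and covers between them. This proves the first claim.

Summand inclusions are covers, and $\cA$ takes finite coproducts to products. So the diagram is right Kan extended from the orbits, which gives the displayed formula. Finally, $\cJ_{U\sqcup U'}=\cJ_U\sqcup\cJ_{U'}$ and $\cJ_\emptyset=\emptyset$, so $\cE$ preserves finite products.
\end{proof}

\subsection{Comparison with \texorpdfstring{$\T$}{T}-spectra}

We first recall the solvable factor of $\Sp^\Gamma$, for a finite group $\Gamma$. By Dress \cite{Dress}, the Burnside ring of $\Gamma$ contains an idempotent $e$ whose mark at a subgroup $H$ is $1$ if $H$ is solvable and $0$ otherwise. Put $\Sp^\Gamma_{\solv}=e\Sp^\Gamma$.

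Let $E_{\solv}$ be the universal space for the family of solvable subgroups. Checking on geometric fixed points shows that the composite $\Sus E_{\solv}\to\bS\to e\bS$ is an equivalence. So $\Sp^\Gamma_{\solv}$ is compactly generated by the orbits with solvable isotropy, and it is also the $\infty$-category of objects that are complete for this family. By \cite[Thm.~6.42]{MNN}, restriction therefore gives an equivalence
\begin{equation}\label{eq:MNN}
\Sp^\Gamma_{\solv}\simeq\lim_{\Gamma/H\in(\OO^{\solv}_\Gamma)^{\op}}\Sp^H.
\end{equation}

Formula (M3) extends by colimits to all $\Gamma$-spaces; this is the tom Dieck splitting. Applying it to $E_{\solv}\times B$ for a finite $\Gamma$-set $B$, we find that the composite
\begin{equation}\label{eq:tD}
\Sus\big((\OO^{\solv}_\Gamma)_{/B}\big)^{\simeq}\to\map(\bS,\Sus B)\to\map(e\bS,e\Sus B)
\end{equation}
is an equivalence.

\begin{construction}
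For $W\in\F$, restricting the Yoneda embedding to $\Pi^0(W)$ gives a functor
\[ \F_{/W}\to\Fin_{\Pi^0(W)},\qquad A\mapsto\Hom_W(-,A). \]
It preserves finite limits and finite coproducts, and it is natural with respect to pullback along covers. By (M2) and Proposition~\ref{prop:Pi}, we obtain a natural transformation $\Sp_W\to\cA(W)$ on $(\F^{\cov})^{\op}$. By Lemma~\ref{lem:E}, this is adjoint to a natural transformation
\[ \Psi\colon\uSp^{\T}\to\cE|_{\F^{\op}} \]
of functors $\F^{\op}\to\CAlg(\Cat)$.
\end{construction}

\begin{theorem}\label{thm:identify}
The transformation $\Psi$ is an equivalence. For each orbit $V$, it identifies $\Sp_V$ with $\prod_P\Sp^{\Gamma_P}_{\solv}$.
\end{theorem}
\begin{proof}
Both functors take coproducts to products, so it suffices to consider an orbit $V$. For $W\in\cJ_P$, every map $P\to W$ over $V$ is a cover by Proposition~\ref{prop:blocks}. So $\Pi^0(W)$ is the action groupoid of the $\Gamma_P$-set $W(P)$, naturally in $W$. By Lemma~\ref{lem:E}, Proposition~\ref{prop:blocks} and \eqref{eq:MNN}, we obtain
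\[ \cE(V)\simeq\prod_P\Sp^{\Gamma_P}_{\solv}. \]
The product is finite. The $P$-component of $\Psi_V$ is the functor $\Sp_V\to\Sp^{\Gamma_P}$ induced by $A\mapsto A(P)$, followed by multiplication by $e$. In particular, $\Psi_V$ preserves colimits and compact objects.

Write $P'\le P$ if there is a map $P'\to P$ over $V$. If $W\in\cJ_P$, then every map $P'\to W$ from a simply connected orbit lifts to $P$. Therefore
\begin{equation}\label{eq:triangular}
W(P')=\emptyset\quad\text{unless}\quad P'\le P.
\end{equation}

We next show that $\Psi_V$ is fully faithful. It suffices to check this on the compact generators $\Sus A$. These are self-dual and closed under tensor products, and $\Psi_V$ is symmetric monoidal. So we only need to consider maps out of the unit. By (M3), the map to be examined is
\[ \bigoplus_P\Sus\big((\cJ_P)_{/A}\big)^{\simeq}\to\bigoplus_{P'}\map\big(e\bS,e\Sus A(P')\big), \]
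where $(\cJ_P)_{/A}$ is the category of objects of $\cJ_P$ equipped with a map to $A$ over $V$.

The $(P,P')$-entry of this map is induced by the functor that sends $W\to A$ to $W(P')\to A(P')$. By \eqref{eq:triangular}, the entry is null unless $P'\le P$. For $P'=P$, Proposition~\ref{prop:blocks} and \eqref{eq:fixed} show that this functor is an equivalence
\[ (\cJ_P)_{/A}\simeq(\OO^{\solv}_{\Gamma_P})_{/A(P)}. \]
The diagonal entry is then the equivalence \eqref{eq:tD}. A finite triangular matrix with invertible diagonal entries is invertible, so $\Psi_V$ is fully faithful.

The essential image of $\Psi_V$ is thus a localizing subcategory. Suppose by induction that it contains the factors indexed by all $P'<P$. For solvable $H\le\Gamma_P$, the object $\Psi_V\Sus(P/H)$ has $P$-component $\Sus(\Gamma_P/H)$. By \eqref{eq:triangular}, its other components lie in those earlier factors. So the image contains a set of generators for the factor indexed by $P$. Hence $\Psi_V$ is essentially surjective.
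\end{proof}

\subsection{Distributivity}

We use $\Psi$ to transport the $\T$-symmetric monoidal structure of $\cE$ to $\uSp^{\T}$. For an orbit $W$, define
\[ \Phi^W\colon\Sp_W\simeq\cE(W)\xrightarrow{\ \epsilon\ }\SH(\Pi W)\to\SH(*)=\Sp, \]
where the last functor is the norm along $\Pi W\to *$. If $W=P/G$ with $P$ simply connected, this last functor is $\Phi^G$. Hence $\Phi^W$ preserves colimits, and $\Phi^W\Sus A\simeq\Sus A(W)$ by \eqref{eq:fixed}. Given a map $W\to U$, we also write $\Phi^W$ for the composite with the restriction $\Sp_U\to\Sp_W$.

\begin{lemma}\label{lem:Phi}
Let $V$ be an orbit.
\begin{enumerate}
\item For every $f\colon U\to V$ in $\F$, there is a natural equivalence
\[ \Phi^Vf_\otimes X\simeq\bigotimes_{O\in\Orbit(U)}\Phi^OX. \]
\item The functors $\Phi^W$, for $W\in\T_{/V}$, are jointly conservative on $\Sp_V$.
\item A $\T_{/V}$-diagram $\overline{p}\colon\cK^{\underline{\rhd}}\to\uSp^{\T}$ is a $\T_{/V}$-colimit diagram if and only if $\Phi^W\overline{p}_W\colon\cK_W^{\rhd}\to\Sp$ is a colimit diagram for every $W\in\T_{/V}$.
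\end{enumerate}
\end{lemma}
\begin{proof}
(1): The counit $\epsilon$ is natural with respect to all forward maps. So $\Phi^Vf_\otimes$ is $\epsilon$ followed by the norm along the composite $\Pi U\to\Pi V\to *$. This composite also factors as $\Pi U\to\Orbit(U)\to *$, and the norm along a map from a finite set to a point is the tensor product.

(2): Under Theorem~\ref{thm:identify}, $\Phi^{P/H}$ is the functor $\Phi^H$ on the factor $\Sp^{\Gamma_P}_{\solv}$. The functors $\Phi^H$ with $H$ solvable are jointly conservative on that factor.

(3): Parametrized colimits in $\uSp^{\T}$ exist and are stable under restriction. By (2), it therefore suffices to show that $\Phi^W$ takes a $\T_{/W}$-colimit diagram to a colimit diagram on the fiber over $W$.

Let $\cD$ be the $\T_{/W}$-$\infty$-category obtained by right Kan extension of $\Sp$ from the object $\mathrm{id}_W$. By atomicity, a non-invertible map of orbits $g\colon W'\to W$ has no section. So $\cD_W\simeq\Sp$, and $\cD_{W'}\simeq *$ for such $W'$. We have $\Fun_{\T_{/W}}(\cK,\cD)\simeq\Fun(\cK_W,\Sp)$, so parametrized colimits in $\cD$ are computed on the fiber over $W$.

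The functor $\Phi^W$ extends to a $\T_{/W}$-functor $\uSp^{\T}\to\cD$, which is fiberwise a left adjoint. For $g$ as above we have $\Phi^Wg_!\simeq0$, since this composite preserves colimits and kills the generators. Hence the right adjoint of $\Phi^W$ takes values in objects that $g^*$ sends to zero. So the fiberwise right adjoints commute with restriction. Our functor is therefore a parametrized left adjoint, and it preserves parametrized colimits \cite[\S 8]{Shah}.
\end{proof}

\begin{theorem}\label{thm:distributive}
The $\T$-symmetric monoidal structure on $\uSp^{\T}$ transported from $\cE$ is distributive.
\end{theorem}
\begin{proof}
Let $f\colon U\to V$ be a map to an orbit, and let $\overline{p}\colon\cK^{\underline{\rhd}}\to\uSp^{\T}$ be a $\T_{/U}$-colimit diagram. Fix $W\in\T_{/V}$, and let $O$ range over $\Orbit(U_W)$. By Lemma~\ref{lem:Phi}(1), applied to $U_W\to W$, the diagram $\Phi^W(f_\otimes\overline{p})_W$ is the composite
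\[ \Big(\prod_O\cK_O\Big)^{\rhd}\to\prod_O\cK_O^{\rhd}\xrightarrow{\ \prod\Phi^O\overline{p}_O\ }\prod_O\Sp\xrightarrow{\ \otimes\ }\Sp. \]
Each $\Phi^O\overline{p}_O$ is a colimit diagram by Lemma~\ref{lem:Phi}(3). The smash product preserves colimits in each variable, so the composite is a colimit diagram. (When $U_W$ is empty, the composite is the identity arrow of $\bS$.) Applying Lemma~\ref{lem:Phi}(3) again, we see that $f_\otimes\overline{p}$ is a $\T_{/V}$-colimit diagram.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:compact} shows that (1) implies (2), and Theorem~\ref{thm:obstruction}(3) shows that (2) implies (3). Theorems~\ref{thm:identify} and~\ref{thm:distributive} show that (3) implies (1), and they give the product decomposition.
\end{proof}

\section{Examples}

\subsection{Excisive functors and other bases}

For $1\le n\le\infty$, let $\mathrm{Epi}_{\le n}$ be the category of nonempty finite sets with at most $n$ elements and surjections. It is atomic orbital. The product of two objects is the coproduct of those subsets of their cartesian product that have at most $n$ elements and surject onto both factors. For finite $n$, Glasman \cite{Gla16} identified spectral Mackey functors on $\mathrm{Epi}_{\le n}$ with reduced finitary $n$-excisive endofunctors of $\Sp$.

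\begin{corollary}\label{cor:excisive}
$\mathrm{Epi}_{\le n}$-spectra have norms if and only if $n\le2$.
\end{corollary}
\begin{proof}
For $n\le2$, the base is the orbit category of a group of order $n$, which has cyclic quotients. For $n\ge3$, let $W$ be a set with two elements and let $C=\Aut(W)$. The only $C$-invariant map out of $W$ is the map to the point. But $W\times W$ has orbits with three elements, so it is not $C\times W$. Now apply Theorem~\ref{thm:obstruction}(1).
\end{proof}

\begin{example}\label{ex:orders}
Let $\T$ be the opposite of the category of finite totally ordered sets and order-preserving injections. This is atomic orbital, and its fiber products are nonempty. It has no nontrivial automorphisms, so it has cyclic quotients. However, an $n$-element set has $n$ maps in $\T$ to the one-element set. By Theorem~\ref{thm:obstruction}(2), $\T$-spectra do not have norms.
\end{example}

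\begin{example}
Let $G=C_2\times C_2$, and let $\T\subset\OO_G$ consist of the orbits that are not free. Pullbacks in $\F$ are formed by discarding the free orbits. For a subgroup $K$ of order $2$, the only invariant map out of $G/K$ is $G/K\to G/G$, and it satisfies condition (i) of Definition~\ref{def:torsor}. Its base change to $G/L$, for another subgroup $L$ of order $2$, is empty. So condition (ii) fails, and $\T$-spectra do not have norms.
\end{example}

\begin{warning}
Norms on $\T$-spectra cannot always be obtained by stabilizing norms on pointed $\T$-spaces. Let $\T$ be the poset $\{a\to t\leftarrow b\}$. Then $\T$-spectra have norms by Theorem~\ref{thm:main}.

Suppose that pointed $\T$-spaces had a $\T$-symmetric monoidal structure with unit $S^0$, and let $f\colon a\to t$. Then $f_\otimes(0)$ would be a retract of $f_\otimes(S^0)=S^0$, so it would be $0$ or $S^0$. But $a\times_ta=a$ and $a\times_tb=\emptyset$, so it restricts to $0$ over $a$ and to $S^0$ over $b$. This is a contradiction. In particular, the construction of smash product norms in \cite[Ex.~3.2.8]{NS} requires a hypothesis on $\T$.
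\end{warning}

\subsection{Inverting the norms of the circle}

Let $G$ be a finite group, and let $\cC$ be a collection of subgroups that contains $G$ and is closed under conjugation and intersection. The full subcategory $\T=\OO_{\cC}\subset\OO_G$ on the orbits with isotropy in $\cC$ is atomic orbital and locally finite. Pullbacks in $\F$ are those of $G$-sets.

For $f\colon U\to G/L$ in $\F$, let $S^f$ be the pointed $\T_{/(G/L)}$-space given by the fixed points of the permutation representation sphere of the $L$-set $f^{-1}(eL)$. This is the norm of $S^1$ along $f$ in pointed $\T$-spaces. The $\T$-$\infty$-category $\uSp^{-1}$ of \cite{HJS} is obtained by inverting these objects.

\begin{theorem}\label{thm:spheres}
For $\T=\OO_{\cC}$, the following are equivalent:
\begin{enumerate}
\item $\T$-spectra have norms.
\item Every $\Sigma^\infty S^f$ is invertible in $\uSp^{\T}$.
\item If $K\in\cC$ is normal of prime index in a subgroup $H\le G$, then $H\in\cC$.
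\end{enumerate}
If \textup{(3)} fails, there is no symmetric monoidal equivalence $\uSp^{\T}\simeq\uSp^{-1}$ under pointed $\T$-spaces.
\end{theorem}
\begin{proof}
A subgroup of prime order in $\Aut(G/K)$ has the form $H/K$, with $H$ as in (3). If $H\in\cC$, then $G/K\to G/H$ is an $H/K$-torsor in $\F$, through which every invariant map factors. Conversely, condition (i) of Definition~\ref{def:torsor} forces the target of an $H/K$-torsor to be $G/H$. So (3) says that $\T$ has cyclic quotients, and it is equivalent to (1) by Theorem~\ref{thm:main}.

Assume (2), and let $K$ and $H$ be as in (3). Let $\overline{H}$ be the smallest member of $\cC$ that contains $H$. Take $f\colon G/K\to G/G$ and $E=\mathbb{R}[G/K]$. The object $\Sigma^\infty S^f$ is invertible and hence compact. Apply Proposition~\ref{prop:smith} with $W=G/K$ and $C=H/K$, for which the least element of $I$ is $G/\overline{H}$. We find that the composite
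\[ S^{E^{\overline{H}}}\to S^{E^H}\to S^{E^K} \]
induces an isomorphism on Tate cohomology. So does the second map, because its cofiber is built from finitely many free $C$-cells. The first map is therefore a Tate isomorphism between spheres with trivial action. It is not null, so $E^{\overline{H}}=E^H$. In particular, the indicator function of $H/K\subset G/K$ is fixed by $\overline{H}$. Thus $H=\overline{H}\in\cC$.

Assume (3), let $f\colon U\to V=G/L$, and let $Y$ be the corresponding representation sphere of $L$. Let $P=G/K$ be a simply connected orbit over $V$, with $K\le L$. Let $\theta$ be the colimit-preserving extension of $A\mapsto A(P)$ to a functor from $\T_{/V}$-spaces to $\Gamma_P$-spaces. The $P$-component of $\Psi_V\Sigma^\infty S^f$ is $e\Sigma^\infty\theta S^f$.

Formula \eqref{eq:fixed} extends by colimits to give $(\theta X)^H\simeq X(P/H)$ for solvable $H\le\Gamma_P$. So the canonical map $\theta S^f\to Y^K$ is an equivalence on the fixed points of all solvable subgroups. Hence $e\Sigma^\infty\theta S^f\simeq e\Sigma^\infty Y^K$. This is invertible, because $Y^K$ is a representation sphere of $\Gamma_P$. Theorem~\ref{thm:identify} now gives (2).

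The final assertion holds because each $S^f$ becomes invertible in $\uSp^{-1}$ by construction.
\end{proof}

The base of Example~\ref{ex:C4} fails condition (3), so it answers both questions of \cite{HJS} in the negative. We end with a base for which norms exist although $\F$ has no dependent products.

\begin{example}\label{ex:S5}
Let $G=\Sigma_5$, and let $\cC$ consist of all subgroups except $A_5$. All proper subgroups in $\cC$ are solvable, so condition (3) holds. The simply connected orbits are $G/e$ and $G/G$, and
\[ \Sp_{G/G}\simeq\Sp^{\Sigma_5}_{\solv}\times\Sp. \]
For $f\colon G/e\to G/G$, the value of $f_*(G/e\sqcup G/e)$ at $G/e$ is the $G$-set of subsets of $G$. This has an orbit isomorphic to $G/A_5$. So the dependent product is not an object of $\F$, although its suspension spectrum is dualizable.
\end{example}

\end{document}
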